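\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\rk}{\operatorname{rank}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A hyperplane restriction theorem for submanifolds and the gap phenomenon for curved hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao and Ng found gaps, at all levels, in the target dimensions of local proper holomorphic maps between generalized balls. We show that the source need not be flat. For every real hypersurface cut out of a hyperquadric by a complex submanifold of dimension $n$ and codimension $d$, we obtain gaps at all levels. They depend only on $n$ and $d$, and both endpoints are optimal. For spheres the gaps are longer, and when $n\geq13$ and $d\leq n-3$ we determine exactly which target dimensions can occur. For $d=0$ the two families of gaps are those of Gao--Ng and of Huang--Ji--Yin.
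\end{abstract}

\section{Introduction}

Call a submanifold of a projective space, or a map into one, \emph{full} if it is not contained in a hyperplane. The \emph{gap phenomenon} is the absence of full rational proper maps $\B^n\to\B^N$ for $N$ in certain intervals. Huang--Ji--Yin~\cite{HJY1} conjectured that these are the intervals
$$\mathcal I_k=\Big[kn+1,\ (k+1)n-\tfrac{k(k+1)}2-1\Big].$$
The cases $k=1,2,3$ are due to Faran~\cite{Fa}, Huang--Ji--Xu~\cite{HJX} and Huang--Ji--Yin~\cite{HJY2}. Gao and Ng~\cite{GN1} obtained the intervals $\mathcal J_k=[kn+k,\ (k+1)n-k^2-1]$ for every $k$ and for all generalized balls; see also~\cite{GN2}. A recent preprint of Wang--Yue--Zhou~\cite{WYZ} proves the full conjecture for balls.

In all these results the source is a hyperquadric. For curved sources, the literature we know of concerns rigidity in low codimension. Extending work of Webster~\cite{We}, Ebenfelt--Huang--Zaitsev~\cite{EHZ1,EHZ2} showed that two embeddings of a strictly pseudoconvex hypersurface in $\C^n$ into spheres, of codimensions $d$ and $d'$, are equivalent if $d+d'<n-1$. This gives a first gap, $n+d<N\leq2n-d-2$. See~\cite{Eb,EM,ES} for further rigidity theorems. In this article we find the gaps at all levels for curved sources.

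Let $\C^{r,s}$ be $\C^{r+s}$ with a Hermitian form $\langle\cdot,\cdot\rangle$ of signature $(r,s)$, and let $\PP^{r,s}$ be its projectivization. The positive points form the \emph{generalized ball} $\B^{r,s}$, and the null points form the hyperquadric $\partial\B^{r,s}$. The unit ball is $\B^s=\B^{1,s}$. Our source is the following.

\medskip
\noindent(H) \emph{$X\subset\PP^{r,s}$ is a full, connected, locally closed complex submanifold of dimension $n$ and codimension $d$, which meets $\partial\B^{r,s}$ transversally at a point $o$.}
\medskip

A \emph{local proper map} from $X$ to $\B^{R,S}$ is a holomorphic map from a connected neighbourhood of $o$ in $X$ to $\PP^{R,S}$ which sends positive points to positive points and null points to null points. The case $d=0$ is the setting of~\cite{GN1}. The hypersurfaces $X\cap\partial\B^{r,s}$ include real ellipsoids ($d=1$), links of isolated singularities, and every Levi-nondegenerate real-analytic hypersurface that embeds transversally in some hyperquadric. Put
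$$
m=n+d+1=r+s,\qquad \sigma_k=\sum_{i=1}^k\max\{i,d+1\},\qquad\sigma_0=0 .
$$
Thus $\sigma_k=k(d+1)$ for $k\leq d+1$, and $\sigma_k=\binom{k+1}2+\binom{d+1}2$ for $k\geq d$.

\begin{theorem}\label{main}
Assume \textup{(H)} and let $k\geq1$. There is no full local proper map from $X$ to a generalized ball whose dimension $N$ lies in
$$\mathcal J_k(n,d)=\big[\,km,\ (k+1)m-2\sigma_k-2\,\big].$$
\end{theorem}

Since $\mathcal J_k(n,0)=\mathcal J_k$, this contains the gap theorem of Gao and Ng. Nothing is assumed about the Levi form, and $X$ need not be algebraic. For unit balls the gaps are longer.

\begin{theorem}\label{ball}
Assume \textup{(H)} with $r=1$, so that $s=n+d$. Let $d\leq n-3$ and $k\geq1$. Exclude the ten triples $(n,d,k)$ in \eqref{list} below, all of which have $n\leq12$. If $N$ lies in
$$\mathcal I_k(n,d)=\big[\,ks+1,\ (k+1)s-\sigma_k-1\,\big],$$
then every local proper map from $X$ to $\B^N$ has its image in a linear subspace of dimension $ks$.
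\end{theorem}

Here $\mathcal I_k(n,0)=\mathcal I_k$, so the theorem is new for $d\geq1$. For instance, the first three gaps for $d=1$ are $[n+2,2n-1]$, $[2n+3,3n-2]$ and $[3n+4,4n-4]$. Neither family of intervals can be enlarged.

\begin{theorem}\label{sharp}
$(i)$ If $\mathcal J_k(n,d)\neq\varnothing$, then some $X$ satisfying \textup{(H)} has full local proper maps to generalized balls of both dimensions adjacent to $\mathcal J_k(n,d)$.

$(ii)$ For $n\geq2$ and $d\geq0$, some $X\subset\PP^{1,n+d}$ satisfying \textup{(H)} has a full local proper map to $\B^N$ for every $N\geq n+d$ outside $\bigcup_k\mathcal I_k(n,d)$.
\end{theorem}

Theorem~\ref{ball} fails for $d=n-1$. We do not settle the case $d=n-2$, nor the five excluded triples with $d\geq1$; see the end of Section~\ref{ball section}.

The main ingredient is a rank inequality. A \emph{kernel} on $X$ is a function $A(x,y)$, holomorphic in $(x,\bar y)$, with $A(y,x)=\overline{A(x,y)}$. Its \emph{rank} is the dimension, possibly infinite, of the span of the functions $A(\cdot,y)$. Let $\rho(x,y)=\langle x,y\rangle$, computed in an affine chart around $o$.

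\begin{theorem}\label{rank}
Assume \textup{(H)} with $d\leq n-3$, and let $1\leq j\leq m/2$. If $A$ is a kernel near $o$ with $\rk A\geq j$, then
$$\rk(A\rho)\geq jm-2\sigma_{j-1}.$$
\end{theorem}

We now describe the proof. A local proper map $f$ satisfies $\langle f,f\rangle=A\rho$ for some kernel $A$. Following Gao and Ng, we cut the source by two orthogonal linear subspaces and add the dimensions of the spans of the two images. They estimate these spans by Green's theorem~\cite{Gr}, which concerns forms on projective space. We use instead a restriction theorem on $X$, obtained by differentiating with respect to the hyperplane. If $A$ keeps rank at least $j$ on the two sections, the estimate follows from an inequality for products of function spaces. If it does not, then some combination of the components of $f$ vanishes twice along a hyperplane section, and this forces a span at least as large. For $d=0$, the multiples of a moving linear form among the components of $f$ are also exploited in~\cite{WYZ}.

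\section{A hyperplane restriction theorem for submanifolds}\label{restriction section}

In this section $X\subset\PP^{m-1}$ is any full connected complex submanifold of dimension $n\geq1$ and codimension $d$. We assume that it lies in an affine chart, viewed as an affine hyperplane of $\C^m$. Let $V$ be the space of linear forms restricted to $X$. It has dimension $m$ and contains the constants. The letters $U,W$ denote finite-dimensional spaces of holomorphic functions on $X$. We write $UV$ for the span of the products, and similarly $V^i$.

Let $E\subset\C^m$ be a linear subspace of dimension $a\geq d+2$ which meets $X$ transversally at $x$. The \emph{section} $X_E$ is the germ of $X\cap E$ at $x$, or a small connected representative of it. It has dimension $a-d-1$ and codimension $d$ in $\PP E$. The pairs $(x,E)$ form a connected complex manifold, and \emph{general} refers to a dense open subset of it. Vanishing to a given order along $X_E$ imposes linear equations on $W$ with coefficients holomorphic in $(x,E)$. In particular, a lower bound for $\dim W|_{X_E}$ which holds for one section holds for the general one.

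\begin{theorem}\label{restriction}
Let $n\geq2$ and let $H$ be a general hyperplane section of $X$. Then:

$(i)$ $H$ is full in its hyperplane;

$(ii)$ $\dim W|_H\geq\min\{\dim W,\,m-1\}$;

$(iii)$ if a nonzero element of $W$ vanishes to order at least $2$ along $H$, then $\dim W\geq m+\dim V^2|_H$.
\end{theorem}

\begin{proof}
Let $H=\{h=0\}$ with $h\in V$, and let $W_\nu\subset W$ consist of the functions vanishing to order at least $\nu$ along $H$. As $H$ is general, $W_\nu$ has constant dimension and varies holomorphically when $H$ moves a little. Hence any $w=h^\nu u\in W_\nu$ extends to a holomorphic family $w_{h'}=(h')^\nu u_{h'}\in W$, for $h'\in V$ near $h$. For $\lambda\in V$ and $0\leq i\leq\nu$,
$$
W\ni\frac{d^i}{dt^i}\Big|_{t=0}w_{h+t\lambda}=\frac{\nu!}{(\nu-i)!}\,h^{\nu-i}\big(\lambda^iu+O(h)\big).
$$
The powers $\lambda^i$ span $V^i$. Identifying $W_\mu/W_{\mu+1}$ with $(h^{-\mu}W_\mu)|_H$, we get
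\begin{equation}\label{graded}
W_{\nu-i}/W_{\nu-i+1}\supset (uV^i)|_H,\qquad 0\leq i\leq\nu .
\end{equation}

To prove $(i)$, take $W=V$ and an element $w=h^\nu u$ of exact order $\nu\geq1$. Then $(uV^\nu)|_H\subset V|_H$. A function which multiplies a nonzero finite-dimensional space into itself is constant, since the multiplication has an eigenvector. As $V\subset V^\nu$, it follows that $u|_H$ is a nonzero constant $c$ and that $V^\nu|_H=V|_H$. If $\nu\geq2$, every element of $V|_H$ would be constant for the same reason, which is absurd. So $V_2=0$, and $w-ch\in V_2$ gives $w=ch$. This is $(i)$.

If $W\to W|_H$ is not injective, apply \eqref{graded} with $i=\nu$ to an element of exact order $\nu\geq1$. This gives $\dim W|_H\geq\dim V^\nu|_H\geq m-1$, proving $(ii)$. For $(iii)$, add the dimensions in \eqref{graded} for $i=0,1,2$.
\end{proof}

By iteration, a general section $X_E$ with $\dim E=a\geq d+2$ is full in $\PP E$ and satisfies
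\begin{equation}\label{iterate}
\dim W|_{X_E}\geq\min\{\dim W,\,a\}.
\end{equation}
For $a\geq d+2$ and $1\leq j\leq a$, define
\begin{equation}\label{gamma}
\gamma(a,j)=ja-\sigma_{j-1}=d+1+\sum_{i=d+2}^a\min\{i,j\}.
\end{equation}
The two expressions agree because both equal $a$ at $j=1$, and both increase by $a-\max\{j,d+1\}>0$ from $j$ to $j+1$.

\begin{proposition}\label{product}
If $\dim U\geq j$ and $1\leq j\leq m$, then $\dim UV\geq\gamma(m,j)$.
\end{proposition}

\begin{proof}
If $n=1$, then $m=d+2$, and comparing orders of vanishing at a point gives $\dim UV\geq j+m-1=\gamma(m,j)$. If $n\geq2$, the subspace $hU\subset UV$ vanishes on a general hyperplane section $H=\{h=0\}$. By Theorem~\ref{restriction} and induction on $n$,
$$\dim UV\geq j+\dim (UV)|_H\geq j+\gamma(m-1,\min\{j,m-1\})=\gamma(m,j).\qedhere$$
\end{proof}

\noindent\textbf{Remark.} For spaces spanned by monomials, this is a case of Ruzsa's sumset inequality~\cite{Ru}. For $d=0$ it is the consequence of Macaulay's estimate used in~\cite{GH}.

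\begin{proposition}\label{double}
Suppose that for every $h$ in a dense open subset of $V$, the space $W$ contains a nonzero function $hu$, where $u$ is holomorphic and vanishes on $X\cap\{h=0\}$. Then $\dim W\geq\gamma(m,m)$.
\end{proposition}

\begin{proof}
For $n\geq2$, Theorem~\ref{restriction}$(iii)$ and Proposition~\ref{product}, applied on $H$, give $\dim W\geq m+\gamma(m-1,m-1)=\gamma(m,m)$.

Let $n=1$. The map sending $m-1$ independent points of $X$ to the hyperplane they span has discrete fibres, so it is open. Hence, for all $(x_1,\dots,x_{m-1})$ in some product of open sets, a nonzero element of $W$ has a double zero at every $x_i$. A double zero at a general point imposes two conditions on a space of dimension at least two, and kills a space of dimension one. Choosing the $x_i$ one after another, we get $\dim W\geq2m-1=\gamma(m,m)$.
\end{proof}

\section{Gap phenomenon for curved hypersurfaces}\label{gap section}

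Assume (H). Ranks and fullness are unchanged when $X$ is shrunk around $o$, so we may suppose that all our maps and kernels are defined on $X$. A kernel has finite rank $N+1$ exactly when it equals $\langle f(x),f(y)\rangle$ for a holomorphic map $f:X\to\C^{R,S}$ with $R+S=N+1$ and linearly independent components.

\begin{proof}[Proof of Theorem~\ref{rank}]
We may assume that $P=A\rho$ has finite rank $N+1$, and write $P=\langle f,f\rangle$ as above. Let $W$ be the span of the functions $P(\cdot,y)$, which is also the span of the components of $f$. Put $a=\lfloor m/2\rfloor$ and $b=m-a$. The hypothesis $d\leq n-3$ means $m\geq2d+4$, so
$$a,b\geq\max\{j,d+2\}.$$

An \emph{orthogonal pair} consists of sections $X_E$ at a point $x_0$ and $X_{E^\perp}$ at a point $y_0$, with $\dim E=a$. Such pairs exist with $x_0=y_0=o$. Indeed, let $\hat T\subset\C^m$ be the span of $o$ and $T_oX$. By (H), $\hat T\not\subset o^\perp$, so $(\hat T\cap o^\perp)/\C o$ has codimension $d$ in the nondegenerate space $o^\perp/\C o$. A general subspace of dimension $a-1$ in $o^\perp/\C o$ is transversal to it, and so is its orthogonal complement. Their preimages in $o^\perp$ are the required $E$ and $E^\perp$.

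For an orthogonal pair, the spans of $f(X_E)$ and $f(X_{E^\perp})$ are orthogonal in a nondegenerate space. Hence, as in~\cite[Proposition~3.2]{GN1},
\begin{equation}\label{orth}
N+1\geq\dim W|_{X_E}+\dim W|_{X_{E^\perp}} .
\end{equation}
It therefore suffices to find a pair for which the two terms are at least $\gamma(a,j)$ and $\gamma(b,j)$.

\medskip
\noindent\emph{Step 1: choice of the pair.}
By transversality, the map
$$\eta:X\to E^*,\qquad\eta(y)=\langle\cdot,y\rangle|_E,$$
is an antiholomorphic submersion near $y_0$, with zero set $X_{E^\perp}$. Let $U$ be the span of the functions $A(\cdot,y)|_{X_E}$ with $y\in X_{E^\perp}$, and let $\ell=\dim U$. Thus $\ell$ is the rank of $A$ on $X_E\times X_{E^\perp}$. On $X_E$ we have $P(\cdot,y)=A(\cdot,y)\eta(y)$. Differentiating in $\bar y$ at the points of $X_{E^\perp}$ gives
\begin{equation}\label{UV}
U\cdot V|_{X_E}\subset W|_{X_E}.
\end{equation}
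In particular $\ell\leq N+1$. Choose the pair so that $\ell$ is as large as possible. This is an open condition, and any small perturbation of either section extends to a perturbation of the pair. So we may also assume that both sections are general. By \eqref{iterate}, they are then full, and $j$ fixed independent functions of the form $A(\cdot,y)$ stay independent on each of them.

We now show that $\dim W|_{X_E}\geq\gamma(a,j)$. The argument is symmetric in $E$ and $E^\perp$, so this will finish the proof. If $\ell\geq j$, the bound follows from \eqref{UV} and Proposition~\ref{product}. Assume from now on that $\ell<j$.

\medskip
\noindent\emph{Step 2: enlarging $U$.}
Take a neighbourhood of $y_0$ which is a product of two balls, with $\eta$ as the second projection. For $0\neq h\in E^*$, let $E_h=\ker h\subset E$, and let $Y_h=\eta^{-1}(\C h)$ in this neighbourhood. Then $Y_h$ is a connected section of $X$ by $E_h^\perp$, and $X_{E^\perp}$ is a hyperplane section of $Y_h$. Since $X_{E^\perp}$ is full in $\PP E^\perp$, the manifold $Y_h$ is full in $\PP E_h^\perp\cong\PP^b$.

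Let $U_h\supset U$ be the span of the functions $A(\cdot,y)|_{X_E}$ with $y\in Y_h$. If $\eta(y)=th$, then $P(\cdot,y)=thA(\cdot,y)$ on $X_E$. The points with $t\neq0$ are dense in $Y_h$, so
\begin{equation}\label{hU}
hU_h\subset W|_{X_E}.
\end{equation}
Since $\ell<j$, the points $y$ with $A(\cdot,y)|_{X_E}\in U$ form a proper analytic subset of $X$. Hence $\dim U_h>\ell$ for all $h$ in a dense open subset of $E^*$.

\medskip
\noindent\emph{Step 3: a double zero.}
We claim that the restriction of $U_h$ to the set $Z=X_E\cap E_h$ has dimension at most $\ell$. Otherwise there are points $x_1,\dots,x_{\ell+1}\in Z$ such that the functions $A(\cdot,x_i)$ are independent on $Y_h$. Since $\ell+1\leq b$, Theorem~\ref{restriction}$(ii)$ shows that they stay independent on a general hyperplane section of $Y_h$. We can take this section as close as we like to $X_{E^\perp}$. It then has the form $X_{F^\perp}$, where $F\supset E_h$ is close to $E$. The points $x_i$ lie in $F$, and hence on the connected section $X_F$ near $X_E$. So $A$ has rank at least $\ell+1$ on $X_F\times X_{F^\perp}$. This contradicts the maximality of $\ell$ and proves the claim.

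Thus, for $h$ in a dense open set, some nonzero $u\in U_h$ vanishes on $Z$, and $hu\in W|_{X_E}$ by \eqref{hU}. Proposition~\ref{double}, applied to $X_E$, gives $\dim W|_{X_E}\geq\gamma(a,a)\geq\gamma(a,j)$.
\end{proof}

Now let $f$ be a local proper map, lifted to $\C^{R,S}$. By transversality, $\rho(x,x)$ is a defining function of $X\cap\partial\B^{r,s}$ near $o$, so it divides $\langle f(x),f(x)\rangle$. Polarizing, we obtain a kernel $A$ with
\begin{equation}\label{multiplier}
\langle f(x),f(y)\rangle=A(x,y)\rho(x,y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\mathcal J_k(n,d)\neq\varnothing$, then $m\geq2\sigma_k+2\geq\max\{2d+4,\,2k+2\}$. So Theorem~\ref{rank} is available with $j=k+1$. If $f$ is full, then $N+1=\rk(A\rho)$. When $\rk A\leq k$ this is at most $km$, and otherwise it is at least $(k+1)m-2\sigma_k$. In neither case does $N$ lie in $\mathcal J_k(n,d)$.
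\end{proof}

\noindent\textbf{Remark.} The proof gives more. If $\mathcal J_k(n,d)\neq\varnothing$ and $N\leq\max\mathcal J_k(n,d)$, then $\rk A\leq k$ for every local proper map $f$, full or not. Hence the span of the image of $f$, taken modulo its null space, has projective dimension at most $km-1$.

\section{Proper maps into unit balls}\label{ball section}

Let $r=1$, so that $s=n+d=m-1$. The interval $\mathcal I_k(n,d)$ is nonempty exactly when $\sigma_k\leq s-2$. The triples $(n,d,k)$ excluded in Theorem~\ref{ball} are
\begin{equation}\label{list}
\begin{gathered}
(5,0,2),\ (6,0,2),\ (8,0,3),\ (9,0,3),\ (12,0,4),\\
(5,1,2),\ (8,1,3),\ (9,1,3),\ (12,1,4),\ (6,2,2).
\end{gathered}
\end{equation}
They enter only through the following arithmetic lemma, which is proved in Section~\ref{last section}.

\begin{lemma}\label{arith}
Suppose that $d\leq n-3$, that $\sigma_k\leq s-2$, and that $(n,d,k)$ is not in \eqref{list}. Then $a=\lfloor m/2\rfloor$ satisfies
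$$am-2\sigma_{a-1}\geq(k+1)s-\sigma_k+1.$$
\end{lemma}

We prove a more precise form of Theorem~\ref{ball}.

\begin{theorem}\label{structure}
Under the hypotheses of Lemma~\ref{arith}, let $f$ be a full local proper map from $X$ to $\B^N$ with $N<(k+1)s-\sigma_k$. Then the kernel $A$ in \eqref{multiplier} is positive semidefinite of rank at most $k$, and $N\leq ks$.
\end{theorem}

\begin{proof}
Let $j=\rk A$. By Theorem~\ref{rank} and Lemma~\ref{arith}, $j<a$. Since also $d+1<a\leq(s+1)/2$,
\begin{equation}\label{half}
\max\{i,d+1\}\leq\tfrac12(s-1)\qquad\text{for all } i\leq j .
\end{equation}

\noindent\emph{Step 1: counting signs.} (Compare~\cite{GH,WYZ} for $d=0$.)
Write $A=\langle g,g\rangle$, where $g:X\to\C^{p,q}$ has independent components and $p+q=j$. Let
$$\mathcal S=\operatorname{span}\{g(x)\otimes x:x\in X\}\subset\C^{p,q}\otimes\C^{1,s}.$$
By Proposition~\ref{product}, $\mathcal S$ has codimension at most $\sigma_{j-1}$. By \eqref{multiplier} and the fullness of $f$, the rule $g(x)\otimes x\mapsto f(x)$ defines a linear surjection $\mathcal S\to\C^{1,N}$ preserving the Hermitian forms. So the form on $\mathcal S$ has one positive and $N$ negative eigenvalues. The ambient space has signature $(p+qs,\,ps+q)$. Therefore
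\begin{equation}\label{index}
ps+q-\sigma_{j-1}\leq N\leq ps+q,\qquad qs+p-1\leq\sigma_{j-1}.
\end{equation}
If $q=0$, then \eqref{half} and the bound on $N$ force $j\leq k$, so $N\leq ks$ and we are done.

Suppose that $q\geq1$. Then $\sigma_{j-1}\geq s-1>\sigma_k$, so $j=k+1+u$ with $u\geq1$. By \eqref{half}, $\sigma_{j-1}\leq\sigma_k+u(s-1)/2$. The last inequality in \eqref{index} now gives $(q-1)s<us/2$. The first gives
$$N\geq(k+1)s-\sigma_k+(u/2-q)s,$$
so $u<2q$. Hence $u=2q-1$, that is,
$$j=k+2q,\qquad p=k+q .$$
If $k=1$, then $\sigma_{j-1}\leq q(s-1)$ by \eqref{half}, which contradicts \eqref{index}. So $k\geq2$, and \eqref{half} gives
\begin{equation}\label{small}
\sigma_{j-2}\leq\sigma_k+(q-1)(s-1)\leq qs-q-1 .
\end{equation}
We exclude this remaining case by a Terracini-type argument with secant spaces.

\medskip
\noindent\emph{Step 2: a lower bound.}
Let $Q=(\C^j\otimes\C^m)/\mathcal S$. For $\xi=(\xi_1,\dots,\xi_q)\in(\C^j)^q$ with span $\Xi$, and for $x\in X$, let $e(\xi,x)$ be the dimension of the image in $Q$ of
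$$\Xi\otimes\C^m+\C^j\otimes x .$$
If $\Xi$ is negative definite of dimension $q$ and $x$ is a positive point, this space contains the positive definite space $(\Xi\otimes x^\perp)\oplus(\Xi^\perp\otimes x)$. The latter has dimension $qs+p$ and meets $\mathcal S$ in at most a line. Since $e$ is the rank of a matrix depending holomorphically on $(\xi,x)$,
\begin{equation}\label{lower}
e(\xi,x)\geq qs+p-1\quad\text{on a dense open subset of }(\C^j)^q\times X .
\end{equation}

\noindent\emph{Step 3: an upper bound.}
Let $\tau$ be the generic rank of $[g]:X\to\PP^{j-1}$, so that $1\leq\tau\leq j-1$. At a general point $x$, the space $T_x=\C g(x)+dg(T_xX)$ has dimension $\tau+1$. The space $\mathcal S$ contains $g(x)\otimes x$, and it contains $dg(v)\otimes x+g(x)\otimes v$ for every $v\in T_xX$. The vectors $v$ with $dg(v)\in\C g(x)$ form a space of dimension $n-\tau$. Hence the image of $g(x)\otimes\C^m$ in $Q$ has dimension at most $d+\tau$, and it contains the image of $T_x\otimes x$.

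Take general points $x_1,\dots,x_l$ and let $\Lambda$ be the span of the $g(x_i)$. The image of $\Lambda\otimes\C^m$ in $Q$ has dimension at most $l(d+\tau)$. Consider the map
$$\Phi:\big((x_i),(c_{\alpha i})\big)\longmapsto\xi,\qquad\xi_\alpha=\sum_{i=1}^lc_{\alpha i}\,g(x_i).$$
The image of its differential contains $\Lambda^q$. Since $g$ is full, $\Lambda+T_{x_i}=\C^j$ for each $i$ as soon as $l\geq j-\tau$. In each of the following three cases we contradict \eqref{lower} on a nonempty open set.

\smallskip
\textbf{Case I: $\tau=1$.} Take $l=j-2\geq2q$. Two general double zeros and $j-4$ general simple zeros impose $j$ independent conditions on the components of $g$. So $\Lambda+T_{x_{2\alpha-1}}+T_{x_{2\alpha}}=\C^j$ for $\alpha\leq q$, and $\Phi$ is a submersion where $\xi_\alpha=g(x_{2\alpha-1})+g(x_{2\alpha})$. For an open set of independent $\xi$ and every $x$, we get from \eqref{small}
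$$e\leq(j-2)(d+1)+p\leq\sigma_{j-2}+p\leq qs+p-2 .$$

\textbf{Case II: $\tau\geq p$.} Take $l=q\geq j-\tau$. Then $\Phi$ is a submersion where $\xi_\alpha=g(x_\alpha)$. By \eqref{half}, $d+\tau\leq d+j-1\leq s-3$. So $e\leq q(s-3)+p$ on an open set.

\smallskip
\textbf{Case III: $2\leq\tau<p$.} Take $l=j-\tau>q$. The map $(\Phi,x_l)$ to $(\C^j)^q\times X$ is a submersion where $\xi_\alpha=g(x_\alpha)$. The image of $\C^j\otimes x_l=(\Lambda+T_{x_l})\otimes x_l$ in $Q$ lies in that of $\Lambda\otimes\C^m$. Hence $e\leq(j-\tau)(d+\tau)$ on an open set. Put $i=\tau-2\geq0$ and $\delta=\max\{j-d-3,0\}$. Then
\begin{align*}
(j-\tau)(d+\tau-1)&=(j-2)(d+1)+i(j-d-3-i)\\
&\leq(j-2)(d+1)+\tbinom{\delta+1}2=\sigma_{j-2}.
\end{align*}
By \eqref{small}, $e\leq\sigma_{j-2}+j-2\leq qs+p-3$.

\smallskip
So $q\geq1$ is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
The span of the image of $f$ contains positive points, so it meets $\B^N$ in a ball of some dimension $N'\leq N$. As a map into this ball, $f$ is full. Theorem~\ref{structure} gives $N'\leq ks$.
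\end{proof}

\noindent\textbf{Remark.} Some bound on $d$ is necessary. Let $n\geq3$ and let $X$ be a piece of the image of the Whitney map $\B^n\to\B^{2n-1}$, so that $d=n-1$. The ball $\B^n$ has a full proper map to $\B^{2n}$, and $2n\in\mathcal I_1(n,n-1)$. For $d=n-2$ only $\mathcal I_1(n,d)$ can be nonempty, and we leave this case open. The first five triples in \eqref{list} are covered, for rational maps, by~\cite{HJX,HJY2,WYZ}. We leave the other five open as well.

\section{Sharpness of the gaps}

Let $X$ be the submanifold of $\PP^{m-1}$ parametrized by the monomials
$$(v_1,\dots,v_m)=(1,\ z_1,\ z_1^2,\ \dots,\ z_1^{d+1},\ z_2,\ \dots,\ z_n).$$
It is full, of dimension $n$ and codimension $d$. If $A$ is a kernel of finite rank with $A(x,x)>0$, then writing $A\rho=\langle f,f\rangle$ with independent components gives a full local proper map. Here $f(o)\neq0$, because $A\rho$ has nonzero differential at $o$.

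\begin{proof}[Proof of Theorem~\ref{sharp}$(i)$]
Put $j=k+1$ and $e=\max\{j,d+2\}$. Since $\mathcal J_k(n,d)\neq\varnothing$, we have $2e\leq m$. Use the nondegenerate form
$$\rho=2\operatorname{Re}\sum_{i=1}^ev_i\overline{v_{e+i}}+\sum_{i>2e}|v_i|^2 .$$
It satisfies (H) at the origin, where $\rho=2\operatorname{Re}v_{e+1}+O(|z|^2)$.

For $A=\sum_{i=0}^{k-1}|z_n|^{4i}$, the $km$ products $z_n^{2i}v_l$ are distinct monomials. So $A\rho$ has rank $km$, and $N=km-1$.

Next take $A=\sum_{i\leq j}|v_i|^2$. Let $U$ and $T$ be the spans of the first $j$ and the first $e$ of the $v_i$. Counting monomials gives $\dim UT=j+d+1$ if $j\leq d+2$, and $\dim UT=\binom{j+1}2-\binom{d+1}2$ otherwise. In both cases $\dim UT=je-\sigma_k$. Hence
$$\rk(A\rho)\leq2\dim UT+j(m-2e)=jm-2\sigma_k .$$
Equality holds by Theorem~\ref{rank}, so $N=(k+1)m-2\sigma_k-1$.
\end{proof}

\noindent\textbf{Remark.} For $k\leq d+1$, the last value is also attained by a strictly pseudoconvex source. Take $o=(0,\dots,0,1)$ and
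$$\rho=(1-|z_1|^2)\Big(1-\sum_{i=2}^{d+1}|z_i|^2\Big)-\sum_{i=d+2}^n|z_i|^2,\qquad A=\sum_{i=0}^k|z_1|^{2i}.$$
Then $\rho$ has $m$ terms and $A\rho$ has $(k+1)m-2k(d+1)$ terms. For generalized balls, we do not claim that every $N$ between two gaps occurs.

\begin{proof}[Proof of Theorem~\ref{sharp}$(ii)$]
Take $\rho=1-\sum_{i\geq2}|v_i|^2$, and let $o$ be any null point. We use the partial tensoring construction familiar from the flat case~\cite{DL,HJY1}. Suppose that
$$P=A\rho=1-\sum_{\mu\in\mathcal M}c_\mu|\mu|^2,$$
where $A>0$, all $c_\mu>0$, and $\mathcal M$ is a set of $N$ nonconstant monomials. This defines a full proper map to $\B^N$. A \emph{step at} $\mu\in\mathcal M$ replaces $P$ by $P+\theta c_\mu|\mu|^2\rho$, where $0<\theta\leq1$. The result has the same form. The $s$ monomials $\mu v_2,\dots,\mu v_m$ are adjoined to $\mathcal M$, and $\mu$ is removed exactly when $\theta=1$. The \emph{loss} of the step is $s$ minus the increase in $N$. A step with $\theta<1$ at a monomial of maximal degree has loss $0$.

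Start from $P=\rho$ and make steps at $v_2,v_3,\dots$ in turn. In the $i$-th step, where $i\leq s$, the number of adjoined monomials already present is $d$ if $i\leq d+1$, and $i-1$ otherwise. So its loss is $\max\{i,d+1\}-1$ or $\max\{i,d+1\}$, according to our choice of $\theta$.

We claim that $i$ steps can realize any total loss in $[\sigma_{i-1},\sigma_i]$. For $i\geq d+1$ this follows from the choices just described, since $\sigma_i-i=\sigma_{i-1}$. For $i\leq d$, make the first $i-1$ steps with $\theta=1$. The powers of $z_1$ in $\mathcal M$ are then $z_1^i,\dots,z_1^{i+d}$. A step at $z_1^{i+c}$, with $0\leq c\leq d$, has loss $d-c$ or $d-c+1$. This proves the claim.

Adding steps of loss $0$, we obtain every $N\in[(k+1)s-\sigma_k,\,(k+1)s]$ for $0\leq k\leq s$, and whenever we obtain $N$ we also obtain $N+s$. For the first $k$ with $\mathcal I_k(n,d)=\varnothing$, this interval contains at least $s$ integers. So every $N\geq s$ outside the gaps occurs.
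\end{proof}

\section{Proof of Lemma~\ref{arith}}\label{last section}

We have $m\geq\sigma_k+3\geq2k+2$ and $m\geq2d+4$, so $a\geq\max\{k+1,d+2\}$. The assertion is equivalent to
\begin{equation}\label{goal}
\Sigma:=\sum_{i=k+1}^{a-1}\big(m-2\max\{i,d+1\}\big)\geq\sigma_k-k .
\end{equation}
Every term of $\Sigma$ is at least $2$.

If $k=1$, there are $a-2\geq d=\sigma_1-1$ terms. If $k=2$ and $d\geq3$, then $m\geq2d+5$, so the terms with $3\leq i\leq d+1$ contribute at least $3(d-1)\geq2d=\sigma_2-2$.

Let $k\geq3$. Put $b=\max\{k,d\}$ and $y=\sigma_k-2b\geq0$. Since $m\geq\sigma_k+3$,
$$\Sigma\geq\sum_{i=b+1}^{a-1}(m-2i)\geq\tfrac14(m-2b-1)^2-1\geq\tfrac14y^2+y .$$
So \eqref{goal} holds if $y^2\geq4(2b-k)$. If $d\geq k$, then $y=(k-2)(d+1)+2\geq d+3$, and $y^2\geq8d$. If $d<k$ and $k\geq5$, then $y\geq k(k-3)/2\geq k$, and $y^2\geq4k$.

There remain the cases $k=2$, $d\leq2$ and $k\in\{3,4\}$, $d<k$. Here $\Sigma=\sum_{i=k+1}^{a-1}(m-2i)$ is nondecreasing in $m$. For $m-2k-2=0,1,\dots,6$ it equals $0,0,2,3,6,8,12$. This gives the least $m$, say $m_0$, for which \eqref{goal} holds:
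$$
\begin{array}{c|ccc|ccc|cccc}
k&2&2&2&3&3&3&4&4&4&4\\
d&0&1&2&0&1&2&0&1&2&3\\ \hline
\sigma_k-k&1&2&4&3&4&6&6&7&9&12\\
\sigma_k+3&6&7&9&9&10&12&13&14&16&19\\
m_0&8&8&10&11&12&12&14&15&16&16
\end{array}
$$
The values with $\sigma_k+3\leq m<m_0$ are exactly those in \eqref{list}.\qed

\begin{thebibliography}{EHZ2}

\bibitem[DL]{DL} D'Angelo, J.~P., Lebl, J.: Complexity results for CR mappings between spheres. {\it Internat. J. Math.} {\bf 20} (2009), 149--166.

\bibitem[Eb]{Eb} Ebenfelt, P.: Partial rigidity of degenerate CR embeddings into spheres. arXiv:1208.2731.

\bibitem[EHZ1]{EHZ1} Ebenfelt, P., Huang, X., Zaitsev, D.: Rigidity of CR-immersions into spheres. {\it Comm. Anal. Geom.} {\bf 12} (2004), 631--670.

\bibitem[EHZ2]{EHZ2} Ebenfelt, P., Huang, X., Zaitsev, D.: The equivalence problem and rigidity for hypersurfaces embedded into hyperquadrics. {\it Amer. J. Math.} {\bf 127} (2005), 169--191.

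\bibitem[EM]{EM} Ebenfelt, P., Minor, A.: On CR embeddings of strictly pseudoconvex hypersurfaces into spheres in low dimensions. arXiv:1208.0947.

\bibitem[ES]{ES} Ebenfelt, P., Shroff, R.: Partial rigidity of CR embeddings of real hypersurfaces into hyperquadrics with small signature difference. arXiv:1011.1034.

\bibitem[Fa]{Fa} Faran, J.: The linearity of proper holomorphic maps between balls in the low codimension case. {\it J. Diff. Geom.} {\bf 24} (1986), 15--17.

\bibitem[GN1]{GN1} Gao, Y., Ng, S.-C.: A hyperplane restriction theorem for holomorphic mappings and its application for the gap conjecture. arXiv:2110.07673.

\bibitem[GN2]{GN2} Gao, Y., Ng, S.-C.: On the rank of Hermitian polynomials and the SOS Conjecture. arXiv:2112.11655.

\bibitem[Gr]{Gr} Green, M.: Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann. Lecture Notes in Math. {\bf 1389}, Springer, 76--86.

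\bibitem[GH]{GH} Grundmeier, D., Halfpap Kacmarcik, J.: An application of Macaulay's estimate to sums of squares problems in several complex variables. {\it Proc. Amer. Math. Soc.} {\bf 143} (2015), 1411--1422.

\bibitem[HJX]{HJX} Huang, X., Ji, S., Xu, D.: A new gap phenomenon for proper holomorphic mappings from $B^n$ into $B^N$. {\it Math. Res. Lett.} {\bf 13} (2006), 515--529.

\bibitem[HJY1]{HJY1} Huang, X., Ji, S., Yin, W.: Recent progress on two problems in several complex variables. {\it ICCM 2007}, Vol.~I, 563--575.

\bibitem[HJY2]{HJY2} Huang, X., Ji, S., Yin, W.: On the third gap for proper holomorphic maps between balls. {\it Math. Ann.} {\bf 358} (2014), 115--142.

\bibitem[Ru]{Ru} Ruzsa, I.~Z.: Sum of sets in several dimensions. {\it Combinatorica} {\bf 14} (1994), 485--490.

\bibitem[WYZ]{WYZ} Wang, Z., Yue, C., Zhou, X.: A proof of Ebenfelt's weak SOS conjecture. arXiv:2609.27665.

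\bibitem[We]{We} Webster, S.~M.: The rigidity of C-R hypersurfaces in a sphere. {\it Indiana Univ. Math. J.} {\bf 28} (1979), 405--416.

\end{thebibliography}
\end{document}
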